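\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\hG}{\widehat G}
\newcommand{\li}{\ell_\infty}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\TV}{TV}

\title{On the chaotic state of a random neural network with a variance profile:
stability and Lyapunov exponent at every supercritical gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The network $\dot x=-x+X\phi(x)$ is considered, where $X$ is a large random
matrix with independent elements and a possibly sparse variance profile whose
rows sum to $g^2$. Sompolinsky, Crisanti and Sommers predicted in 1988 that
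beyond the spectral radius threshold $g=1$, the network has a stable chaotic
state with an explicit autocorrelation and an explicit Lyapunov exponent. For
every $g>1$, this state is shown to be a locally exponentially stable solution
of the two-time mean-field equation. Consequently, after a noise input of finite
duration, the large-$n$ network converges to this state, and its mean-field
Lyapunov exponent takes the predicted positive value. The results cover $\tanh$,
$\arctan$ and the error function, as well as block, band and regular variance
profiles.
\end{abstract}

\section{Problem description and results}

For each $n$, let $S=[s_{ij}]$ be a deterministic $n\times n$ matrix with
non-negative elements, and set $X=[\sqrt{s_{ij}}\,W_{ij}]$, where the $W_{ij}$
are real i.i.d.\ random variables with a fixed law of mean zero and variance one.
The matrix $X$ couples $n$ neurons through the equation
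\begin{equation}\label{net}
dx=\bigl(-x+X\phi(x)\bigr)dt+\sqrt{2\nu(t)}\,dB .
\end{equation}
Here $\phi$ acts coordinatewise, and $B$ is a standard Brownian motion in $\R^n$.
The variables $X$, $B$ and $x(0)$ are independent. The intensity $\nu$ will vanish
after a finite time, so that the long-time dynamics is deterministic and
autonomous. We study it under the following assumptions.

\begin{assumption}\label{ass-S}
There is a number $g>1$ such that $\sum_j s_{ij}=g^2$ for all $n$ and $i$.
Moreover, $s_{ij}\le 1/K_n$ with $K_n\to\infty$, and the sequence of operator
norms $(\|X\|)_n$ is tight.
\end{assumption}

\begin{assumption}\label{ass-phi}
The function $\phi$ is odd and bounded, and
$\phi'(x)=\int e^{-\theta x^2/2}\mu(d\theta)$, where $\mu$ is a probability
measure on $(0,\infty)$ with finite moments of all orders.
\end{assumption}

The classical model, with $\phi=\tanh$, $s_{ij}=g^2/n$ and Gaussian elements,
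satisfies both assumptions. Other examples are given in the next section.

The Jacobian of the drift at the origin is $-I+X$, and the spectral radius of $S$
is $g^2$. Building on \cite{bcg}, Hachem and Louvaris \cite{hl} showed that
$\rho(X)\le\sqrt{\rho(S)}+o(1)$ with high probability for a large class of
profiles. Han and Song \cite{hs} proved the circular law for doubly stochastic
profiles under a regularity condition on the law of the elements. Such results
locate at $g=1$ the loss of linear stability of the origin. One motivation of
\cite{hl} is the prediction that chaos sets in at this point. Our subject is the
dynamics beyond it.

Let us state the prediction, which is due to Sompolinsky, Crisanti and Sommers
\cite{scs}. For a centered Gaussian pair $(Z,Z')$ with covariance $d$ and
variances $a,a'$, put
\[
F(d;a,a')=g^2\,\E\,\phi(Z)\phi(Z').
\]
We shall see that there is a unique $q>0$ such that
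\begin{equation}\label{def-q}
q^2=2\int_0^q f,\qquad\text{where } f=F(\cdot\,;q,q).
\end{equation}
The predicted autocorrelation of a neuron is the solution of
\begin{equation}\label{def-Delta}
\Delta''=\Delta-f(\Delta),\qquad \Delta(0)=q,\quad \Delta'(0)=0 .
\end{equation}
It is even and positive, and it decays exponentially. The predicted Lyapunov
exponent is
\[
\Lambda=\sqrt{1-E_0}-1,
\]
where $E_0$ is the bottom of the spectrum of $-\partial^2+1-f'(\Delta)$ on
$L^2(\R)$. Since $\Delta'$ is an eigenfunction with eigenvalue zero that changes
sign, we have $E_0<0$ and $\Lambda>0$.

To measure the sensitivity to the initial condition, let $\tilde x(0)$ be an
independent copy of $x(0)$. Let $x^\delta$ solve \eqref{net} with the same $X$ and
$B$, starting from $\sqrt{1-\delta^2}\,x(0)+\delta\tilde x(0)$.

\begin{thm}\label{th-main}
Under Assumptions~\ref{ass-S} and~\ref{ass-phi}, there exist a continuous
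function $\nu^\circ$ decreasing to zero and constants $T_0,C,\gamma>0$, depending
only on $\phi$ and $g$, with the following property. Let $T\ge T_0$,
$\nu=\nu^\circ\mathbf 1_{[0,T]}$ and $x(0)\sim\mathcal N(0,qI_n)$. Then
$n^{-1}\langle x(t),x(s)\rangle$ converges in probability to a deterministic
$D(t,s)$ for all $t,s\ge0$, and
\[
\sup_{0\le s\le t}|D(t,s)-\Delta(t-s)|\le Ce^{-\gamma(t-T)},\qquad t\ge T.
\]
Furthermore, the limit in $n$ being in probability,
\[
\lim_{t\to\infty}\ \lim_{\delta\to0}\ \lim_{n\to\infty}\
\frac1t\log\frac{\|x^\delta(t)-x(t)\|}{\|x^\delta(0)-x(0)\|}=\Lambda>0 .
\]
\end{thm}

The stationary mean-field equation has a continuum of solutions, most of them
periodic. In \cite{scs,cs}, the decaying one is selected by a formal analysis of
the fluctuations of a replicated path integral. A large physics literature works
in this stationary regime. It treats block variance profiles \cite{ass,ks}, noisy
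networks \cite{sgh} and, recently, the full Lyapunov spectrum \cite{clark}. On the
rigorous side, mean-field limits on bounded time intervals and their universality
have been established for this and related models; see \cite{bag,ct,dlz,touboul}.
Stationary solutions are studied in \cite{ftc} under a contraction condition. We
are not aware of a proof in the literature that the chaotic state is dynamically
stable. \\

Theorem~\ref{th-main} rests on a stability theorem for the mean-field equation.
Writing $Q(t)=D(t,t)$, this equation reads
\begin{equation}\label{mf}
\begin{gathered}
\partial_tD(t,s)=-D(t,s)+Y(t,s)\quad(s<t),\qquad
Q'(t)=2\bigl(-Q(t)+Y(t,t)+\nu(t)\bigr),\\
Y(t,s)=\int_{-\infty}^s e^{-(s-v)}F\bigl(D(t,v);Q(t),Q(v)\bigr)\,dv .
\end{gathered}
\end{equation}
For a network started at time zero, we set $D(t,s)=0$ and $Q(s)=q$ when $s<0$. By
a \emph{solution after time $T$} we mean a pair of bounded measurable functions,
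$Q\ge0$ on $\R$ and $D$ on $\{t\ge T,\ s\le t\}$, with $D(t,s)^2\le Q(t)Q(s)$,
satisfying $D(t,t)=Q(t)$ and the integrated form of \eqref{mf} for $t\ge T$.

\begin{thm}\label{th-stab}
Let $g>1$ and let $\phi$ satisfy Assumption~\ref{ass-phi}. There exist
$\varepsilon_0,C,\gamma>0$ such that every solution of \eqref{mf} after time $T$,
with $\nu=0$ and
\[
\varepsilon:=\sup_{s\le T}|Q(s)-q|+\|D(T,T-\cdot)-\Delta\|_{L^2(\R_+)}
\le\varepsilon_0,
\]
satisfies for all $t\ge T$
\begin{gather*}
|Q(t)-q|+\|D(t,t-\cdot)-\Delta\|_{L^2(\R_+)}\le C\varepsilon e^{-\gamma(t-T)},\\
\sup_{s\le t}|D(t,s)-\Delta(t-s)|\le Ce^{-\gamma(t-T)}.
\end{gather*}
\end{thm}

If the variances inside $F$ are frozen, the linearization of \eqref{mf} has the
positive eigenvalue $2\Lambda$, which is the chaos itself. Stability can therefore
only come from the feedback of $Q$. This feedback is negative and delayed, and
such a feedback may create oscillations.

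We exclude them in three steps. A Wronskian of the adjoint equation is shown to
obey a maximum principle. This turns the eigenvalue equation into an identity
whose leading terms have a positive real part. The other terms are bounded
uniformly in $g$ by comparison with the activation function $\operatorname{sign}$.
No small or large parameter is involved.

\begin{rem}
Theorem~\ref{th-stab} is local, and the noise in Theorem~\ref{th-main} serves to
bring the network into the basin of attraction. Convergence from i.i.d.\ initial
data with $\nu\equiv0$ is expected, but it is not proven here. As in \cite{scs},
the limit $n\to\infty$ is taken first, and nothing is claimed about $t\to\infty$
at fixed $n$. Profiles with unequal row sums lead to a system of mean-field
equations and are not covered.
\end{rem}

\section{Case studies}\label{sec-cases}

The two propositions of this section are proven in Section~\ref{prf-cases}.

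\subsection{Activation functions}

\begin{prop}\label{ex-phi}
The functions $\tanh x$, $\arctan x$, $x/\sqrt{1+x^2}$ and
$\operatorname{erf}(\sqrt\pi x/2)$ satisfy Assumption~\ref{ass-phi}.
\end{prop}

\subsection{Dense and sparse variance profiles}

\begin{prop}\label{ex-S}
Suppose that the rows of $S$ sum to $g^2>1$ and that its column sums are bounded
uniformly in $n$. Assumption~\ref{ass-S} holds in each of the following cases:
\begin{enumerate}[(i)]
\item $\max s_{ij}=O(1/n)$ and $\E W_{11}^4<\infty$;
\item $\max s_{ij}=O(1/\log n)$ and $W_{11}$ is sub-Gaussian.
\end{enumerate}
\end{prop}

The first case contains the flat profile and the block profiles with constant row
sums. The second contains $S=g^2d^{-1}\mathsf A$, where $\mathsf A$ is the
adjacency matrix of any $d$-regular directed graph with $d\ge\log n$, for instance
a periodic band. No expansion property is needed.

\section{Proof of Theorems~\ref{th-main} and~\ref{th-stab}}

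The letter $C$ stands for a constant that may vary from line to line. Gaussian
integration by parts gives $\partial_dF=g^2\E\phi'(Z)\phi'(Z')$ and
$\partial_aF=\frac12g^2\E\phi''(Z)\phi(Z')$, and similarly at higher orders. Thus
$F$ has bounded derivatives of all orders on the convex cone of covariance
matrices. It is odd in $d$, and $0<\partial_dF\le g^2$. We begin with
Theorem~\ref{th-stab}.

\subsection{Preliminary results on the covariance map}

In this subsection, $q>0$ is arbitrary. Let
\[
\bar h(v)=\frac{\arcsin\sqrt v}{\sqrt v}=\sum_{i\ge0}\alpha_iv^i,\qquad
\alpha_i=\frac{1}{(2i+1)4^i}\binom{2i}{i}.
\]
We have $\alpha_1=1/6$ and $2i\alpha_i\le1/3$. A Gaussian integral shows that
\[
\partial_dF=g^2\iint\bigl((1+\theta a)(1+\theta'a')-\theta\theta'd^2\bigr)^{-1/2}
\mu(d\theta)\mu(d\theta').
\]
Hence
\begin{equation}\label{F-mix}
F=g^2\iint\frac{d}{\sqrt{(1+\theta a)(1+\theta'a')}}\,
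\bar h\Bigl(\frac{\theta\theta'd^2}{(1+\theta a)(1+\theta'a')}\Bigr)
\mu(d\theta)\mu(d\theta').
\end{equation}

Set $\beta=g\int(1+\theta q)^{-1/2}\mu(d\theta)$. Draw $\theta$ from the law
proportional to $(1+\theta q)^{-1/2}\mu(d\theta)$, let
$\xi=\theta q/(1+\theta q)\in(0,1)$, and write $N_i=\E\xi^i$ and $\Gamma=N_1$. For
$u\in[0,1]$, define
\[
h=\sum_{i\ge0}\alpha_iN_i^2u^i,\quad
\Pi=\sum_{i\ge0}\frac{\alpha_iN_i^2}{i+1}u^i,\quad
k=h-\Pi=u\frac{d\Pi}{du},\quad b=2u\frac{dh}{du},\quad\kappa=\frac h\Pi,
\]
and let $\Pi_1=\Pi(1)$. With $u=d^2/q^2$, we obtain from \eqref{F-mix} that
\[
f(d)=\beta^2d\,h(u),\qquad 2\int_0^df=\beta^2d^2\,\Pi(u).
\]

The feedback of the variance will enter through
\[
A=f-df'-2q\,\partial_aF(d;q,q)\qquad\text{and}\qquad G=A/f .
\]
Applying $d\partial_d+2a\partial_a$ to \eqref{F-mix}, we find
$A=\beta^2d\,\E[\xi\bar h(v)-2(1-\xi)v\bar h'(v)]$, where $v=\xi\xi'u$ and $\xi'$
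is an independent copy of $\xi$. Therefore $G=\Gamma+(e_+-e_-)/h$, with
\[
e_+=\sum_{i\ge1}\alpha_iN_i(N_{i+1}-\Gamma N_i)u^i,\qquad
e_-=\sum_{i\ge1}2i\alpha_iN_i(N_i-N_{i+1})u^i .
\]
Both series have non-negative coefficients, since $N_{i+1}/N_i$ is non-decreasing
and lies in $[\Gamma,1]$. As $N_i-N_{i+1}\le\E\xi(1-\xi)\le\Gamma(1-\Gamma)$ for
$i\ge1$, we also have
\begin{equation}\label{sumN}
\sum_{i\ge1}N_i(N_i-N_{i+1})
=\frac{\Gamma^2}2+\frac12\sum_{i\ge1}(N_i-N_{i+1})^2\le\frac{\Gamma^2(2-\Gamma)}2 .
\end{equation}

\begin{lem}\label{lem-G}
Let $C_\Gamma=6-4\Gamma$, and let $\TV(G)$ be the total variation of $G$ on
$[0,1]$.
\begin{enumerate}[(i)]
\item We have $0.85\,\Gamma\le G\le1.15\,\Gamma$.
\item The oscillation of $G$ on $[0,u]$ is at most $C_\Gamma k(u)/h(u)$.
\item We have $C_\Gamma\TV(G)\le1.38\,\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Comparing coefficients and using \eqref{sumN}, we get
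\begin{gather*}
e_+\le(1-\Gamma)(h-1),\qquad e_-\le\Gamma^2(2-\Gamma)u/6,\\
\Gamma^2u/6\le h-1\le\min\bigl(2k,(\pi/2-1)\Gamma^2\bigr).
\end{gather*}
Thus $e_+/h\le0.571\,\Gamma^2(1-\Gamma)$ and
$e_-/h\le\Gamma^2(2-\Gamma)/(6+\Gamma^2)$. Both bounds are at most $0.15\,\Gamma$,
which proves (i).

A ratio of power series with non-negative coefficients is non-decreasing when the
ratio of their coefficients is. This applies to $k/h$ and to $e_+/h$. Since
$e_+\le2(1-\Gamma)k$ and $e_-\le2(2-\Gamma)k$, item (ii) follows.

Finally, $h\le\pi/2$ gives
\[
\TV(G)\le e_+(1)+\int\frac{de_-}h+\int\frac{e_-\,dh}{h^2}
\le e_+(1)+\Bigl(2-\frac2\pi\Bigr)e_-(1)\le0.172\,\Gamma^2C_\Gamma .
\]
Item (iii) follows from $\Gamma(6-4\Gamma)^2\le8$.
\end{proof}

The function $q\mapsto2q^{-2}\int_0^qf=2\int_0^1q^{-1}F(qc;q,q)\,dc$ has the
derivative $-2q^{-2}\int_0^1A\,dc$, which is negative by (i). It tends to $g^2$ at
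zero and to $0$ at infinity. Hence \eqref{def-q} has a unique solution. From now
on $q$ is this solution, so that $\beta^2\Pi_1=1$.

\subsection{Estimates on the stationary state}

Conservation of energy in \eqref{def-Delta} gives
$(\Delta')^2=\Delta^2(1-\Pi(u)/\Pi_1)$ with $u=\Delta^2/q^2$. Thus $u$ decreases
from $1$ to $0$ as $\tau$ runs over $\R_+$. We regard functions of $u$ or of
$d=\Delta$ as functions of $\tau$. Until the end of Section~\ref{sec-end}, a prime
denotes $\partial=d/d\tau$. Set
\[
p=-\Delta',\qquad\ell=p/\Delta,\qquad y=\Delta-p,\qquad m=f-y,\qquad\Phi=f/m,
\]
as well as $V=\partial_dF(\Delta;q,q)$ and $U=\partial_aF(\Delta;q,q)$. Then
\[
\Pi=\Pi_1(1-\ell^2),\quad\ell'=k/\Pi_1,\quad y'=-m,\quad p'=m-p,\quad m'=m-Vp .
\]

The function $\ell$ increases from $0$ to $\li=(1-\beta^2)^{1/2}$. The functions
$\Delta$, $p$, $U$ and $V-\beta^2$ are $O(e^{-\li\tau})$, and $V$ decreases to
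$\beta^2$. Also $y=Rf$, where
\[
Rw(\tau)=\int_\tau^\infty e^{\tau-\sigma}w(\sigma)\,d\sigma .
\]
Since $\sum\alpha_i/(i+1)=\pi-2$, we have
$\Gamma^2/12\le\Pi_1-1\le(\pi-3)\Gamma^2$. Consequently,
\begin{equation}\label{bnd-l}
0.277\,\Gamma\le\li\le\min(0.38\,\Gamma,\ 0.353).
\end{equation}

We can write $\Phi=h/\mathfrak d$ with $\mathfrak d=k+\Pi_1\ell(1-\ell)$. The
convexity of $\Pi$ gives $k\ge\Pi-1=\Pi_1(\li^2-\ell^2)$ and
$\ell\ge\li\sqrt{1-u}$. Hence
\begin{equation}\label{bnd-d}
\mathfrak d\ge\Pi_1\li\bigl(\li+(1-2\li)\sqrt{1-u}\bigr)\ge\Pi_1-1 .
\end{equation}
In particular, $m>0$. Note also that $\Phi=h/k$ at $\tau=0$, that
$\Phi(\infty)=1+1/\li$, and that
\begin{equation}\label{yf}
1-\frac1\Phi=\frac yf=\frac{\Pi_1(1-\ell)}h=\frac1{\kappa(1+\ell)} .
\end{equation}

We shall use Chebyshev's sum inequality in the following form. If $w_i\ge0$ and
$(r_i)$ is non-decreasing, then, because $(N_i)$ is decreasing,
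\begin{equation}\label{cheb}
\frac{\sum r_iw_iN_i^2}{\sum w_iN_i^2}\le\frac{\sum r_iw_i}{\sum w_i}.
\end{equation}

\begin{lem}\label{lem-w}
We can write $-\Phi G'=w_+-w_-$ with $w_\pm\ge0$ and
\[
\int_0^\infty w_+\le4.04\,(1-0.85\,\Gamma),\qquad
\int_0^\infty w_-\le0.375\,\Gamma/\li .
\]
\end{lem}

\begin{proof}
As a measure in the variable $u$, $-\Phi G'd\tau$ is $\Phi\,dG$, namely
\[
\mathfrak d^{-1}\bigl(h\,d(e_+/h)+e_-\,dh/h\bigr)-\mathfrak d^{-1}de_- .
\]
These two non-negative measures define $w_+$ and $w_-$. The first is at most
$(1-\Gamma+0.15\,\Gamma)\,dh/(\Pi_1-1)$. By \eqref{cheb},
$(h(1)-1)/(\Pi_1-1)\le(\pi/2-1)/(\pi-3)\le4.04$.

For the second, put $a_1=\li$, $a_2=1-2\li$ and $s=\sqrt{1-u}$. By the
Cauchy--Schwarz inequality, $(a_1+a_2s)^{-1}\le(9a_1+a_2/s)/(3a_1+a_2)^2$. Since
$2i\alpha_i\le1/3$ and $2i\alpha_i\int_0^1s^{-1}d(u^i)=2i/(2i+1)$, we get
\[
2i\alpha_i\int_0^1\frac{d(u^i)}{a_1+a_2s}\le\frac1{3a_1+a_2}=\frac1{1+\li}.
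\]
Using \eqref{sumN}, \eqref{bnd-d} and $1/\Pi_1=1-\li^2$, we obtain
$\int w_-\le\Gamma^2(2-\Gamma)(1-\li)/(2\li)$. We conclude by \eqref{bnd-l}, since
$\Gamma(2-\Gamma)(1-0.277\,\Gamma)\le3/4$ on $[0,1]$.
\end{proof}

The function $\Phi$ need not be decreasing, but its increase is small.

\begin{lem}\label{lem-Phi}
It holds that $\int_0^\infty(\Phi')_+\le1/2$ and $Vp/m\le1.99$.
\end{lem}

\begin{proof}
Differentiating \eqref{yf} and using $h'=-\ell b$, we get
\begin{equation}\label{dPhi}
\Phi'=\Phi(\Phi-1)(\Omega-1)\frac{\ell'}{1-\ell},\qquad
\Omega=\frac bk\cdot\frac{\ell}{\kappa(1+\ell)} .
\end{equation}
We claim that for $u\in(0,1)$,
\begin{equation}\label{claim}
\Omega\le1.065,\qquad\text{and}\qquad\Omega\ge1\ \Longrightarrow\ \Phi\le4.72 .
\end{equation}
Put a bar on the functions of $u$ obtained by replacing every $N_i$ with $1$, with
$\bar\ell^2=1-\bar\Pi/\bar\Pi(1)$. They correspond to the activation function
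$\operatorname{sign}$.

\emph{The barred functions.} Write $u=4r/(1+r)^2$ with $r\in(0,1)$, and define
$J(r)$ by
\[
\frac1J=\frac1r\Bigl(1-\frac{\arctan\sqrt r}{\sqrt r}\Bigr)
=\int_0^1\frac{x^2\,dx}{1+rx^2}.
\]
Direct computation gives $\bar h=(1+r)(1-r/J)$, $\bar k=(1+r)r/J$ and
$\bar b=(1+r)/(1-r)-\bar h$. It follows that
\begin{gather*}
\frac{\bar b}{\bar k}=\frac{J+1-r}{1-r},\qquad\bar\kappa=\frac{J-r}{J-2r},\\
-\log(1-\bar\ell^2)=\int_r^1\frac{(1-x)\,dx}{(1+x)(J(x)-2x)} .
\end{gather*}
The function $J$ is concave, by the Cauchy--Schwarz inequality applied to its
integral representation. We have $J(0)=3$, $J(1)=4/(4-\pi)$,
$J(1/3)=3.5803\ldots$ and $\frac{dJ}{dr}(1/3)=1.6902\ldots$. The chord and the
tangent at $1/3$ give
\[
3+1.65\,r\le J\le3.02+1.7\,r .
\]

Let $L=2.8+0.45\,r$. We show that $\bar\ell\le(1-r)/L$. Both sides vanish at
$r=1$, and
\[
-\log\Bigl(1-\frac{(1-r)^2}{L^2}\Bigr)
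=\int_r^1\frac{6.5\,(1-x)\,dx}{L(x)\bigl(L(x)^2-(1-x)^2\bigr)} .
\]
It is therefore enough that the polynomial
\[
6.5(1+r)(3-0.35r)-L\bigl(L^2-(1-r)^2\bigr)=0.348+1.491r-2.076r^2+0.358875r^3
\]
be positive on $[0,1]$. This holds because it is concave there and positive at
both ends. We deduce that
\[
\bar\Omega\le\frac{(J+1-r)(J-2r)}{(J-r)(3.8-0.55r)}
\le\frac{(4.02+0.7r)(3.02-0.3r)}{(3.02+0.7r)(3.8-0.55r)}\le1.065 .
\]
The last inequality amounts to $0.08154+0.155935r-0.200025r^2\ge0$, which is
checked in the same way.

\emph{Comparison.} Apply \eqref{cheb} with $r_i=2(i+1)$, with $r_i=i+1$, and with
$r_i=(u^{-i}-1)/i$. This yields
\[
\frac bk\le\frac{\bar b}{\bar k},\qquad\kappa\le\bar\kappa,\qquad
\frac{\Pi_1-\Pi}k\le\frac{\bar\Pi(1)-\bar\Pi}{\bar k}.
\]
For $\vartheta>0$, define $\ell_\vartheta$ and $\kappa_\vartheta$ by
\[
\frac{\ell_\vartheta^2}{1-\ell_\vartheta^2}
=\vartheta\,\frac{\bar\ell^2}{1-\bar\ell^2},\qquad
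\kappa_\vartheta=1+\vartheta(\bar\kappa-1).
\]
For $\vartheta\in(0,1]$, we have
\[
\frac{d}{d\log\vartheta}\log\frac{\ell_\vartheta}{\kappa_\vartheta(1+\ell_\vartheta)}
=\frac{1-\ell_\vartheta}2-\Bigl(1-\frac1{\kappa_\vartheta}\Bigr)
\ge\frac12-\frac{1-r}{5.6}-\frac r{3+0.65r}\ge0.22,
\]
because the last function of $r$ is decreasing.

Now choose $\vartheta$ such that $\ell_\vartheta=\ell$. Since
$\ell^2/(1-\ell^2)=(\kappa-1)(\Pi_1-\Pi)/k$, we have
$\kappa_\vartheta\le\kappa\le\bar\kappa$, and so $\vartheta\le1$. It follows that
$\Omega\le1.065\,\vartheta^{0.22}$. If $\Omega\ge1$, then $\vartheta\ge3/4$, and
\eqref{yf} gives
\[
\frac1\Phi=1-\frac1\kappa+\Omega\frac kb
\ge\frac{0.75\,r}{J-1.25\,r}+\frac{1-r}{J+1-r}
\ge\frac r{4.72}+\frac{1-r}{4.72}.
\]
This proves \eqref{claim}.

\emph{Conclusion.} By \eqref{dPhi}, \eqref{claim} and \eqref{bnd-l},
\[
\int_0^\infty(\Phi')_+\le4.72\times3.72\times0.065\times\log\frac1{1-0.353}<\frac12 .
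\]
Next, $\Phi'=(\Phi-1)Vp/m-\Phi$. Moreover, $k\le\mathfrak d$ implies
$\Phi\ell'/(1-\ell)\le\kappa(1+\ell)$. Hence
\[
\frac{Vp}m=\kappa(1+\ell)+(\Omega-1)\frac{\Phi\ell'}{1-\ell}
\le1.065\times\frac{\pi}{2\pi-4}\times1.353<1.99 . \qedhere
\]
\end{proof}

\subsection{Absence of unstable modes}

Linearizing \eqref{mf} with $\nu=0$ around $\Delta$, with the perturbation
$e^{\lambda t}\chi(t-s)$, leads to
\begin{equation}\label{eig}
\begin{gathered}
(1+\lambda+\partial)\chi=\eta,\qquad
(1-\partial)\eta=V\chi+\chi(0)\,U\,(1+e^{-\lambda\tau}),\\
2\eta(0)=(\lambda+2)\chi(0).
\end{gathered}
\end{equation}
The next proposition is the main step of the paper.

\begin{prop}\label{no-mode}
If $\re\lambda\ge0$, then \eqref{eig} has no non-zero bounded solution
$(\chi,\eta)$ on $\R_+$.
\end{prop}

We use the adjoint system
\[
(1+\partial)\Psi=Z,\qquad(1+\lambda-\partial)Z=V\Psi .
\]
Its characteristic equation at infinity is
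$(1+\omega)(1+\lambda-\omega)=1-\li^2$. There is no root with $|\re\omega|<\li$,
since the left side then has modulus at least $1-(\re\omega)^2$. By continuity
from $\lambda=0$, one root lies on each side of this strip. As $V-\beta^2$ is
integrable, Levinson's theorem \cite[Ch.~3, Th.~8.1]{cl} provides a non-zero
solution with $\Psi,Z=O(e^{-\li\tau})$. For $\lambda=0$, we take $\Psi=p$. Consider
the Wronskian
\[
j=\Psi p'-\Psi'p=m\Psi-pZ .
\]
A direct computation gives
\begin{equation}\label{dj}
j'=-\lambda pZ,\qquad(e^{-\lambda\tau}j)'=-\lambda e^{-\lambda\tau}m\Psi .
\end{equation}

\begin{lem}\label{lem-max}
If $\re\lambda\ge0$ and $\lambda\ne0$, then $j(0)\ne0$ and $|j|\le|j(0)|$ on
$\R_+$.
\end{lem}

\begin{proof}
Let $H=j-\lambda mZ/V$. Then
\[
j'=c_1(H-j),\qquad H'=\lambda H+c_2(H-j),
\]
where $c_1=Vp/m$ and $c_2=2-c_1-V'/V$. We have $c_1>0$ on $(0,\infty)$, and
$c_2\ge0.01$ by Lemma~\ref{lem-Phi}. Both $j$ and $H$ tend to zero at infinity.
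The maximum $M$ of $|j|$ is positive, since $j\equiv0$ would imply $\Psi\equiv0$ by
\eqref{dj}. From
\[
H(\tau)=\int_\tau^\infty c_2(\sigma)\,e^{-\int_\tau^\sigma(\lambda+c_2)}j(\sigma)\,d\sigma
\]
we see that $|H(\tau)|<M$ for all $\tau$. The first equation expresses $j(\tau)$
as an average of $j(0)$ and of the values of $H$ on $[0,\tau]$. Hence
$|j(\tau)|<M$ for $\tau>0$, and the maximum is attained at zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{no-mode}]
Suppose that a non-zero bounded solution exists. If $\chi(0)=0$, then $\eta(0)=0$
and the solution vanishes. We can thus assume that $\chi(0)=2q$.

The pair $\chi_1=\Delta(1+e^{-\lambda\tau})$,
$\eta_1=\lambda\Delta+y(1+e^{-\lambda\tau})$ satisfies
$(1+\lambda+\partial)\chi_1=\eta_1$, and it agrees with $(\chi,\eta)$ at zero. Two
integrations by parts give
$\int\Psi[(1-\partial)(\eta_1-\eta)-V(\chi_1-\chi)]=0$, that is,
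\begin{equation}\label{char}
\int_0^\infty\Psi\,\bigl[\lambda(1-\partial)\Delta+A+(\lambda y+A)e^{-\lambda\tau}\bigr]
\,d\tau=0 .
\end{equation}
For $\lambda=0$ this reads $\int pA=0$, which is impossible since $A>0$. Let
$\lambda\ne0$, and normalize $\Psi$ so that $j(0)=1$. Then $\Psi(0)=1/m(0)$, and
both $j$ and $\tilde\jmath=e^{-\lambda\tau}j$ take their values in the closed unit
disk.

\emph{Rewriting \eqref{char}.} Let $\hG=RA/Rf$, which is a weighted average of $G$
over $[\tau,\infty)$, and let $\gamma_0=\hG(0)$. By Lemma~\ref{lem-G},
$0.85\,\Gamma\le\gamma_0\le1.15\,\Gamma$. Let $z=p/y=\ell/(1-\ell)$, an increasing
function of $\tau$.

The first two terms in the bracket of \eqref{char} sum to
$(1-\partial)(\lambda\Delta+\hG y)$. We multiply \eqref{char} by $\lambda$,
integrate these terms by parts, and use \eqref{dj}:
\[
\frac{\lambda q(\lambda+\gamma_0)}{m(0)}
+\int_0^\infty\Bigl(\lambda+\frac{\lambda+\hG}z\Bigr)(1-j)'
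+\int_0^\infty\bigl((\lambda+G)\Phi-\lambda\bigr)(1-\tilde\jmath)'=0 .
\]
We integrate by parts once more. There is no boundary term at zero, because
$1-j=O(\tau^2)$ and $z\asymp\tau$. At infinity, $G$ and $\hG$ tend to $\Gamma$.
After multiplication by $\zeta=\gamma_0/(\lambda+\gamma_0)$, we obtain
\begin{equation}\label{key}
\frac{\lambda q\gamma_0}{m(0)}+\frac{2\zeta(\lambda+\Gamma)}{\li}+I_1+I_2+I_3=0,
\end{equation}
where
\begin{gather*}
I_1=\int(1-j)\,\zeta\Bigl(\lambda+\hG-z\frac{d\hG}{dz}\Bigr)\frac{dz}{z^2},\qquad
I_2=-\int(1-\tilde\jmath)\,\zeta(\lambda+G)\Phi'\,d\tau,\\
I_3=\int(1-\tilde\jmath)\,\zeta\,(w_+-w_-)\,d\tau .
\end{gather*}

We now bound the real parts from below. The number $\zeta$ lies in the disk
$|\zeta-1/2|\le1/2$, and $\zeta(\lambda+x)=\gamma_0+(x-\gamma_0)\zeta$ for real
$x$. Thus $\zeta(\lambda+x)$ lies in the disk having the segment between
$\gamma_0$ and $x$ as a diameter. In particular, the real part of the sum of the
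first two terms of \eqref{key} is at least $1.7\,\Gamma/\li$.

For $|v|\le1$, $w\in\C$ and $a>0$, we have
\begin{equation}\label{disk}
\re[(1-v)w]\ge\re w-|w|\ge-\frac{|w-a|^2}{2a}.
\end{equation}
Take $w=1+\epsilon\zeta$ with $\epsilon$ real. The choice $a=1$ gives the lower
bound $-\epsilon^2/2$. When $\epsilon>-2$, the choice $a=1+\epsilon/2$ gives
$-\epsilon^2/(8+4\epsilon)$.

\emph{The term $I_1$.} Write $E=\hG-\gamma_0$ as a function of $z$. Since
$(E/z-E_z)^2=E_z^2-(E^2/z)_z$, Inequality~\eqref{disk} gives
\[
\re I_1\ge-\frac1{2\gamma_0}\int\Bigl(\frac Ez-E_z\Bigr)^2dz
\ge-\frac1{2\gamma_0}\int E_z^2\,dz .
\]
We have $\hG'=(f/y)(\hG-G)$. On the one hand, this gives
$E_z=(1-\ell)(h/k)(\hG-G)$, so that $|E_z|\le C_\Gamma$ by Lemma~\ref{lem-G}(ii).
On the other hand, it gives
\[
(\hG-G)(\tau)=\int_\tau^\infty e^{-\int_\tau^\sigma f/y}\,G'(\sigma)\,d\sigma,
\]
so that $\int|\hG'|\le\TV(G)$ by Fubini's theorem. Therefore
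$\re I_1\ge-C_\Gamma\TV(G)/(2\gamma_0)$.

\emph{The term $I_2$.} Where $\Phi'>0$, we use
$|(1-\tilde\jmath)\zeta(\lambda+G)|\le2.3\,\Gamma$. By Lemma~\ref{lem-Phi}, this
region contributes at least $-1.15\,\Gamma$.

Where $\Phi'<0$, we use \eqref{disk} with
$\epsilon=(G-\gamma_0)/\gamma_0\ge-0.27$. By Lemmas~\ref{lem-Phi}
and~\ref{lem-G}(ii),
\[
\int(\Phi')_-=\Phi(0)-\Phi(\infty)+\int(\Phi')_+\le\Phi(0),\qquad
(G-\gamma_0)^2\le\frac{C_\Gamma\TV(G)}{\Phi(0)} .
\]
This region contributes at least $-C_\Gamma\TV(G)/(6.9\,\gamma_0)$. With
Lemma~\ref{lem-G}(iii), we arrive at
\[
\re(I_1+I_2)\ge-\Bigl(\frac12+\frac1{6.9}\Bigr)\frac{1.38}{0.85}-1.15\,\Gamma
\ge-1.05-1.15\,\Gamma .
\]

\emph{The term $I_3$.} Inequality~\eqref{disk} with $w=\zeta$ and $a=1/2$ shows
that $\re[(1-\tilde\jmath)\zeta]\ge-1/4$. This real part is also at most $2$. By
Lemma~\ref{lem-w},
\[
\re I_3\ge-1.01\,(1-0.85\,\Gamma)-0.75\,\Gamma/\li .
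\]

Altogether, the real part of \eqref{key} yields
\[
0.95\,\Gamma/\li\le1.05+1.15\,\Gamma+1.01\,(1-0.85\,\Gamma)\le2.36 .
\]
By \eqref{bnd-l}, the left side is at least $2.5$. This contradiction proves the
proposition.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th-stab}}\label{sec-end}

Fix $\alpha=\li/2$. To a solution of \eqref{mf}, associate the state
$\Theta(t)=(c,\chi,a)$ defined by
\[
c=Q(t)-q,\quad\chi(\tau)=D(t,t-\tau)-\Delta(\tau),\quad
a(\tau)=e^{-\alpha\tau}\bigl(Q(t-\tau)-q\bigr).
\]
Since $|F|\le g^2|d|$, Gronwall's lemma shows that $\Theta(t)$ remains in
$\mathcal H=\C\times L^2(\R_+)\times L^2(\R_+)$. Integrating along the
characteristics, we see that it is a mild solution of
\begin{gather*}
\dot c=-2c+2\eta(0),\qquad(\partial_t+\partial_\tau)\chi=-\chi+\eta,\qquad
(\partial_t+\partial_\tau)a=-\alpha a,\\
\chi(0)=a(0)=c,\qquad\eta=R\bigl[V\chi+U(c+e^{\alpha\tau}a)+\mathcal N\bigr],
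\end{gather*}
where $\mathcal N$ is the second-order Taylor remainder of $F$.

Consider first the linear system, where $\mathcal N=0$. If we drop $\eta(0)$ from
the first equation and replace $\eta$ with $\beta^2R\chi$ in the second, we obtain
a bounded perturbation of a transport semigroup. It is exponentially stable,
because $\|R\|\le1$ and
\[
\frac d{dt}\|\Theta\|^2\le-2|c|^2-2(1-\beta^2)\|\chi\|^2-2\alpha\|a\|^2 .
\]
The omitted terms have finite rank or are Hilbert--Schmidt, since $V-\beta^2$ and
$Ue^{\alpha\tau}$ belong to $L^2$.

We use two standard facts \cite[Cor.~IV.2.11 and Prop.~IV.2.12]{en}. A compact
perturbation of the generator does not change the essential growth bound of a
semigroup. When this bound is negative, the semigroup is exponentially stable
unless its generator has an eigenvalue with $\re\lambda\ge0$. An eigenvector here
has $a=ce^{-(\lambda+\alpha)\tau}$ and $\chi,\eta\in H^1$, so it provides a
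non-zero bounded solution of \eqref{eig}. By Proposition~\ref{no-mode}, the linear
semigroup thus has norm at most $Ce^{-2\gamma t}$ for some $\gamma\in(0,1)$.

Let $\varrho(t)=\sup_{s\le t}|Q(s)-q|$. The second derivatives of $F$ in the
variances alone are $O(|d|)$, since $F$ is odd in $d$. As long as $\varrho\le1$,
Taylor's formula in the cone of covariance matrices gives
\[
|\mathcal N|\le C\bigl(\chi^2+\varrho\,(|\chi|+\Delta|c|+|a|)\bigr).
\]
The operator $R$ maps both $L^1$ and $L^2$ into $L^2\cap L^\infty$. The nonlinear
terms therefore have norm at most $C(\|\Theta\|+\varrho)\|\Theta\|$ in
$\mathcal H$, and $\varrho(t)\le\varepsilon+\sup_{[T,t]}\|\Theta\|$. For
$\varepsilon_0$ small, Duhamel's formula, Gronwall's lemma and a continuity
argument yield $\|\Theta(t)\|\le C\varepsilon e^{-\gamma(t-T)}$. This is the first
bound of the theorem.

It also shows that $\|\eta\|_\infty\le C\varepsilon e^{-\gamma(t-T)}$. Integrating
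the equation for $\chi$ at fixed $s$, from the time $\max(s,T)$, gives the second
bound. \qed

\subsection{The mean-field limit}

Let $\nu\ge0$ be bounded, and let $x(0)\sim\mathcal N(0,qI_n)$. We treat the two
copies together, writing $\bx_i=(x_i,x_i^\delta)$.

Let $\mathsf Q(t,s)$ be a continuous $2\times2$ covariance kernel. Denote by
$\mathcal L(\mathsf Q)$ the law of one such pair when its input
$\sum_lX_{il}\phi(\bx_l)$ is replaced with an independent centered Gaussian
process of covariance $\mathsf Q$. This law is Gaussian, and its covariance is
affine in $\mathsf Q$. Let $\psi$ be a smooth function of $(\bx(t),\bx(s))$ which is
bounded together with its derivatives. Gaussian interpolation gives
\begin{equation}\label{lip}
|\langle\psi,\mathcal L(\mathsf Q)-\mathcal L(\tilde{\mathsf Q})\rangle|
\le C\iint_{[0,t\vee s]^2}|\mathsf Q-\tilde{\mathsf Q}| .
\end{equation}
By Picard iteration, there is a unique kernel $\mathsf Q^*$ such that
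\[
\mathsf Q^*(t,s)=g^2\bigl\langle\phi(\bx(t))\phi(\bx(s))^\top,\mathcal L(\mathsf Q^*)\bigr\rangle .
\]

Under $\mathcal L(\mathsf Q^*)$, let $D_\delta(t,s)$ be the covariance between the
two copies. Each copy has the covariance $D=D_0$, and
\begin{multline}\label{mf-int}
D_\delta(t,s)=q\sqrt{1-\delta^2}\,e^{-t-s}+\int_0^{t\wedge s}2\nu(v)e^{2v-t-s}dv\\
+\int_0^t\!\!\int_0^se^{t'-t+s'-s}F\bigl(D_\delta(t',s');Q(t'),Q(s')\bigr)\,ds'dt' .
\end{multline}
Differentiating, we see that $D$ solves \eqref{mf}. The next result is of a known
type. We give a proof by the cavity method that covers our profiles.

\begin{prop}\label{prop-mf}
For all $t,s\ge0$, we have $n^{-1}\langle x(t),x(s)\rangle\to D(t,s)$ and
$n^{-1}\|x^\delta(t)-x(t)\|^2\to2(D-D_\delta)(t,t)$ in probability.
\end{prop}

\begin{proof}
We work on a bounded time interval. Let
\[
\mathsf Q_i(t,s)=\sum_ls_{il}\,\phi(\bx_l(t))\phi(\bx_l(s))^\top,\qquad
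e_n(t,s)=\max_i\E|\mathsf Q_i(t,s)-\mathsf Q^*(t,s)|^2 .
\]
Fix two indices $i\ne i'$. All the estimates below are uniform in them.

For a continuous $\R^4$-valued path $v$, let $\bx^v$ solve the equations of the
other neurons with $(\phi(\bx_i),\phi(\bx_{i'}))$ replaced by $v$. It is
independent of the rows $i,i'$ of $X$, and of the noises and initial values of
these two neurons. When $X$ deprived of these rows has norm at most $M$,
Gronwall's lemma gives
\[
\sup_t\|\bx^v(t)-\bx^{\tilde v}(t)\|\le C_M\|v-\tilde v\|_\infty .
\]
On this event and for fixed $v$, the sum
\[
r^v(t)=\sum_{l\ne i,i'}X_{il}\bigl(\phi(\bx_l^v(t))-\phi(\bx_l^0(t))\bigr)
\]
has a conditional second moment of order $1/K_n$. Moreover, on $\{\|X\|\le M\}$,
the map $v\mapsto r^v$ is Lipschitz for the uniform norm, uniformly in $n$.

Let $\eta_i^0=\sum_{l\ne i,i'}X_{il}\phi(\bx_l^0)$. The true input of neuron $i$ is
\[
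\eta_i^0+r^v+X_{ii}\phi(\bx_i)+X_{ii'}\phi(\bx_{i'}),
\]
evaluated at the bounded random path $v=(\phi(\bx_i),\phi(\bx_{i'}))$. This input
is bounded in probability in $L^2(dt)$, and the same is true for $i'$. The random
path $v$ is therefore tight in the uniform norm. Covering a compact set by a finite
net, we obtain that $r^v\to0$ in probability in $L^2(dt)$ for this path too. Thus
$\bx_i-\tilde\bx_i\to0$ in probability, where $\tilde\bx_i$ is driven by
$\eta_i^0$ alone.

Conditionally on $\bx^0$, the processes $\tilde\bx_i$ and $\tilde\bx_{i'}$ are
independent. The conditional covariance of $\eta_i^0$ is
$\mathsf Q_i+O(K_n^{-1/2})$ on $\{\|X\|\le M\}$, and the weights of the $W_{il}$ in
$\eta_i^0$ are $O(K_n^{-1/2})$. Put
$\psi^*=\langle\psi,\mathcal L(\mathsf Q^*)\rangle$. Lindeberg's theorem and
\eqref{lip} give
\begin{equation}\label{pair}
\bigl|\E(\psi(\bx_i)-\psi^*)(\psi(\bx_{i'})-\psi^*)\bigr|
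\le C\iint_{[0,t\vee s]^2}e_n+o(1).
\end{equation}

Take for $\psi$ the elements of $\phi(\bx(t))\phi(\bx(s))^\top$, and sum against
the weights of a row of $S$. The diagonal terms contribute $O(1/K_n)$, so that
$e_n(t,s)\le C\iint_{[0,t\vee s]^2}e_n+o(1)$. Since $e_n$ is bounded, the lemmas of
Fatou and Gronwall show that $e_n\to0$. By \eqref{pair} again,
$n^{-1}\sum_i\psi(\bx_i)\to\psi^*$ in probability.

It remains to pass to quadratic $\psi$. On $\{\|X\|\le M\}$, we have
$|\bx_i-\tilde\bx_i|\le C_M$. The variable $\tilde\bx_i(t)$ is a fixed Gaussian
variable plus a sum $\sum_lc_lW_{il}$, where $(c_l)$ is bounded in $\ell^2$ and
independent of the row $i$. Splitting $W_{il}$ into a bounded centered part and a
part with a small variance, we see that the $|\tilde\bx_i(t)|^2$ are uniformly
integrable. The result follows by truncation.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main} from Theorem~\ref{th-stab}}

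\subsubsection*{Entering the basin of attraction}

We choose the noise that keeps the variance equal to $q$. For $0\le s\le t$,
consider the equation
\[
D^\circ(t,s)=qe^{s-t}+\int_s^t\!\!\int_0^se^{t'-t+s'-s}f(D^\circ(t',s'))\,ds'dt' .
\]
The function $\Delta(t-s)$ solves the same equation with $\int_0^s$ replaced by
$\int_{-\infty}^s$. As $f$ is increasing, the iteration started from zero
increases to a solution with $0\le D^\circ(t,s)\le\Delta(t-s)$. By induction on
the iterates, $D^\circ(s+\tau,s)$ is non-decreasing in $s$.

Its limit $\Delta_1(\tau)$ satisfies $\Delta_1+\Delta_1'=R[f(\Delta_1)]$ and
$\Delta_1(0)=q$. Hence $\Delta_1''=\Delta_1-f(\Delta_1)$, and $\Delta_1$ and
$\Delta_1'$ vanish at infinity. Conservation of energy and \eqref{def-q} force
$\Delta_1'(0)=0$, so that $\Delta_1=\Delta$.

Consequently, the continuous function
\[
\nu^\circ(t)=q-\int_0^te^{-\tau}f(D^\circ(t,t-\tau))\,d\tau
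\]
decreases to $q-y(0)=0$. By construction, $D^\circ$ solves \eqref{mf} with
$Q\equiv q$ and $\nu=\nu^\circ$. The solution of \eqref{mf} started from $Q(0)=q$
is unique, by Gronwall's lemma. Thus, for $\nu=\nu^\circ\mathbf 1_{[0,T]}$, we have
$D=D^\circ$ up to time $T$.

By dominated convergence, $\|D^\circ(T,T-\cdot)-\Delta\|_{L^2}\le\varepsilon_0$ for
$T\ge T_0$. Theorem~\ref{th-stab} and Proposition~\ref{prop-mf} give the first
assertion of Theorem~\ref{th-main}.

\subsubsection*{The Lyapunov exponent}

Let $\mathsf V(t,s)=\partial_dF(D(t,s);Q(t),Q(s))\in(0,g^2]$. By \eqref{mf-int},
the ratio $(D-D_\delta)(t,s)/(D-D_\delta)(0,0)$ converges as $\delta\to0$ to the
solution of
\[
\Sigma(t,s)=e^{-t-s}+\int_0^t\!\!\int_0^se^{t'-t+s'-s}(\mathsf V\Sigma)(t',s')\,ds'dt' .
\]
In view of Proposition~\ref{prop-mf}, we must show that
$(2t)^{-1}\log\Sigma(t,t)\to\Lambda$.

Extend $V$ to an even function. The top of the spectrum of $\partial^2+V$ is
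$(1+\Lambda)^2$. By the first assertion, for each $\epsilon>0$ there is a $T_1$
such that $|\mathsf V(t,s)-V(t-s)|\le\epsilon$ on $[T_1,\infty)^2$. Let
$\mathcal K$ be the integral operator above, restricted to this quadrant.

Since $\mathsf V\le g^2$, we have $\Sigma\le e^{-t-s+2g\sqrt{ts}}$, which is
bounded outside the quadrant. Hence, on the quadrant,
\[
e^{-t-s}+\mathcal K\Sigma\le\Sigma\le C+\mathcal K\Sigma .
\]
As $\mathcal K$ is a positive Volterra operator, we can compare $\Sigma$ with sub-
and supersolutions. We take them of the form
$P(t,s)=e^{\lambda(t+s)}\psi(t-s)$, and we use the identity
\begin{multline}\label{conv}
\int_{-\infty}^t\!\int_{-\infty}^se^{t'-t+s'-s}e^{\lambda(t'+s')}w(t'-s')\,ds'dt'\\
=e^{\lambda(t+s)}\bigl[((1+\lambda)^2-\partial^2)^{-1}w\bigr](t-s),
\end{multline}
valid for bounded $w$ and $\lambda>0$.

Let $\lambda>\Lambda$, and choose $\epsilon<(1+\lambda)^2-(1+\Lambda)^2$. The
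function
\[
\psi=1+\bigl((1+\lambda)^2-\epsilon-\partial^2-V\bigr)^{-1}(V-\beta^2)
\]
is bounded, and $\psi\ge1$ because this resolvent preserves positivity. It
satisfies $((1+\lambda)^2-\partial^2)\psi=(V+\epsilon)\psi+c_0$, where
$c_0=(1+\lambda)^2-\epsilon-\beta^2>0$. By \eqref{conv}, we have
$P\ge c_0(1+\lambda)^{-2}+\mathcal KP$. Therefore $\Sigma(t,t)\le Ce^{2\lambda t}$.

Now let $0<\lambda<\Lambda$. Take for $\psi$ the positive Dirichlet ground state of
$-\partial^2-V$ on $[-L,L]$, extended by zero. For $L$ large and $\epsilon$ small,
\[
((1+\lambda)^2-\partial^2)\psi\le(1-\epsilon)(V-\epsilon)\psi
\]
in the sense of distributions. Apply \eqref{conv} to $w=(V-\epsilon)\psi$. On
$\{|t-s|\le L\}$, the whole integral is at least $c\,e^{\lambda(t+s)}$ with $c>0$,
while the part outside the quadrant is $O(e^{-t-s})$. Hence $P\le\mathcal KP$ on
the quadrant, except on a bounded set. For $c'>0$ small, we thus have
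$c'P\le e^{-t-s}+\mathcal K(c'P)$ on the whole quadrant. Therefore
$\Sigma(t,t)\ge c'\psi(0)e^{2\lambda t}$ for $t\ge T_1$. This completes the proof
of Theorem~\ref{th-main}. \qed

\section{Proofs for Section~\ref{sec-cases}}\label{prf-cases}

\subsection{Proof of Proposition~\ref{ex-phi}}

The four functions are odd and bounded. For the error function, $\mu$ is a Dirac
mass. The derivatives $(1+x^2)^{-1}$ and $(1+x^2)^{-3/2}$ are Laplace transforms of
Gamma laws at the point $x^2/2$. Finally,
\[
\tanh'(x)=\prod_{i\ge1}\Bigl(1+\frac{4x^2}{(2i-1)^2\pi^2}\Bigr)^{-2}.
\]
In this case, $\mu$ is the law of a sum of independent exponential variables with
summable means, and all its moments are finite.

\subsection{Proof of Proposition~\ref{ex-S}}

Let $\sigma^2$ bound the row and column sums of $S$. In case (i), Lata\l a's
inequality \cite{lat} gives
$\E\|X\|\le C\bigl(\sigma+(\sum_{ij}\E X_{ij}^4)^{1/4}\bigr)$. In case (ii), the
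inequality of Bandeira and van Handel \cite{bvh} gives
$\E\|X\|\le C\bigl(\sigma+(\max s_{ij}\,\log n)^{1/2}\bigr)$. Both bounds are
uniform in $n$, so $(\|X\|)_n$ is tight.

\begin{thebibliography}{99}

\bibitem{ass} J.~Aljadeff, M.~Stern and T.~Sharpee. Transition to chaos in random
networks with cell-type-specific connectivity. \emph{Phys. Rev. Lett.} 114,
088101, 2015.

\bibitem{bvh} A.~S.~Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the
norm of random matrices with independent entries. \emph{Ann. Probab.} 44,
2479--2506, 2016.

\bibitem{bag} G.~Ben Arous and A.~Guionnet. Large deviations for Langevin spin
glass dynamics. \emph{Probab. Theory Related Fields} 102, 455--509, 1995.

\bibitem{bcg} C.~Bordenave, D.~Chafa\"{\i} and D.~Garc\'{\i}a-Zelada. Convergence
of the spectral radius of a random matrix through its characteristic polynomial.
\emph{Probab. Theory Related Fields} 182, 1163--1181, 2022.

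\bibitem{ct} T.~Cabana and J.~Touboul. Large deviations, dynamics and phase
transitions in large stochastic and disordered neural networks. \emph{J. Stat.
Phys.} 153, 211--269, 2013.

\bibitem{clark} D.~G.~Clark. Lyapunov spectrum of random neural networks.
arXiv:2610.12426, 2026.

\bibitem{cl} E.~A.~Coddington and N.~Levinson. \emph{Theory of Ordinary
Differential Equations}. McGraw-Hill, 1955.

\bibitem{cs} A.~Crisanti and H.~Sompolinsky. Path integral approach to random
neural networks. \emph{Phys. Rev. E} 98, 062120, 2018.

\bibitem{dlz} A.~Dembo, E.~Lubetzky and O.~Zeitouni. Universality for
Langevin-like spin glass dynamics. \emph{Ann. Appl. Probab.} 31, 2864--2880, 2021.

\bibitem{en} K.-J.~Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear
Evolution Equations}. Springer, 2000.

\bibitem{ftc} O.~Faugeras, J.~Touboul and B.~Cessac. A constructive mean field
analysis of multi population neural networks with random synaptic weights and
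stochastic inputs. arXiv:0808.1113, 2008.

\bibitem{hl} W.~Hachem and M.~Louvaris. On the spectral radius and the
characteristic polynomial of a random matrix with independent elements and a
variance profile. arXiv preprint, January 2025.

\bibitem{hs} Y.~Han and Z.~Song. A new second-moment method for spectral measures
of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547, 2026.

\bibitem{ks} J.~Kadmon and H.~Sompolinsky. Transition to chaos in random neuronal
networks. \emph{Phys. Rev. X} 5, 041030, 2015.

\bibitem{lat} R.~Lata\l a. Some estimates of norms of random matrices. \emph{Proc.
Amer. Math. Soc.} 133, 1273--1282, 2005.

\bibitem{sgh} J.~Schuecker, S.~Goedeke and M.~Helias. Optimal sequence memory in
driven random networks. \emph{Phys. Rev. X} 8, 041029, 2018.

\bibitem{scs} H.~Sompolinsky, A.~Crisanti and H.-J.~Sommers. Chaos in random
neural networks. \emph{Phys. Rev. Lett.} 61, 259--262, 1988.

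\bibitem{touboul} J.~Touboul. Universality in randomly connected neural networks:
old and new on a conjecture of Geman and Hwang. arXiv:2610.38893, 2026.

\end{thebibliography}

\end{document}
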